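\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ghilb}{G\text{-}\mathrm{Hilb}}
\newcommand{\RG}{\mathbf{R}\Gamma}

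\title{The Cautis--Logvinenko conjecture via a pencil of $G$-clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset \SL(3,\CC)$ be a finite subgroup and $\rho$ a nontrivial irreducible representation. Cautis and Logvinenko conjectured that the derived McKay correspondence takes $\cO_0\otimes\rho$ to a shift of a sheaf on the $G$-Hilbert scheme. Craw, Lin and Yamagishi recently proved this in the sharper form of a trichotomy. We give a short proof of the full trichotomy. In two of the cases the object is given locally by a square matrix. In the third, one extension of modules produces a pencil of $G$-clusters, and the object is $\cO(-1)$ on that pencil. The proof uses no birational contractions and no classification results.
\end{abstract}

\maketitle

\section{Introduction}
When $G$ is a finite subgroup of $\SL(2,\CC)$, the nontrivial irreducible representations of $G$ index the exceptional curves in the minimal resolution of $\CC^2/G$, as McKay~\cite{McKay80} discovered. Ito--Nakamura~\cite{ItoNakamura99} realised this resolution as the $G$-Hilbert scheme, and Kapranov--Vasserot~\cite{KV00} explained the indexing by a derived equivalence. Up to a shift, their equivalence matches the equivariant skyscraper sheaf $\cO_0\otimes\rho$ with the line bundle of degree $-1$ on the curve indexed by $\rho$.

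Now let $G$ be a finite subgroup of $\SL(3,\CC)$. By Bridgeland--King--Reid~\cite{BKR01}, the scheme $Y:=\ghilb(\CC^3)$ is a crepant resolution of $\CC^3/G$, and its universal family defines an equivalence $\Phi$ from $D(Y)$ to the $G$-equivariant derived category of $\CC^3$. Let
\[
\Psi\colon D^G(\CC^3)\longrightarrow D(Y)
\]
be a quasi-inverse. The following analogue of the picture for surfaces was proposed in \cite[Conjecture~1.2]{CL09} (see also \cite{CL14}).

\begin{conjecture}[Cautis--Logvinenko]
\label{conj:CL}
If $\rho$ is a nontrivial irreducible representation of $G$, then $\Psi(\cO_0\otimes\rho)$ has exactly one nonzero cohomology sheaf, and this lies in degree $0$ or $-1$.
\end{conjecture}

Cautis and Logvinenko~\cite{CL09,CL14} treated the case of isolated singularities, and Cautis--Craw--Logvinenko~\cite{CCL17} treated all abelian groups. An analogue for dimer models is due to Bocklandt--Craw--Quintero V\'elez~\cite{BCQ15,BCQ21}. The general case was settled by Craw--Lin--Yamagishi~\cite{CLY26}, and the purpose of this note is to give a much simpler proof of their main theorem.

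The statement involves the space $\Theta$ of additive maps from the representation ring of $G$ to $\QQ$ that vanish on the regular representation. Write $\theta_\rho:=\theta(\rho)$, and let $C\subset\Theta$ be the GIT chamber for which the stable modules are the $G$-clusters (see Section~\ref{sec:chamber}).

\begin{theorem}[{Craw--Lin--Yamagishi \cite[Theorem~1.2]{CLY26}}]
\label{thm:main}
Let $\rho$ be a nontrivial irreducible representation of a finite subgroup $G\subset\SL(3,\CC)$, and set $E:=\Psi(\cO_0\otimes\rho)$. Exactly one of the following holds:
\begin{enumerate}
\item[$(+)$] $C$ is disjoint from the hyperplane $(\theta_\rho=0)$, and $E$ is a sheaf with support equal to a connected proper surface;
\item[$(0)$] $C$ is disjoint from the hyperplane $(\theta_\rho=0)$, and $E\cong\cO_\ell(-1)$ for a unique curve $\ell\subset Y$ isomorphic to $\PP^1$;
\item[$(-)$] $C$ meets the hyperplane $(\theta_\rho=0)$, and $E[-1]$ is a sheaf with support equal to a connected proper surface.
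\end{enumerate}
In particular, Conjecture~\ref{conj:CL} is true, and the degree is $-1$ exactly when $C$ meets $(\theta_\rho=0)$.
\end{theorem}

The proof in \cite{CLY26} passes through birational geometry. When $(\theta_\rho=0)$ supports a wall of $C$, that wall induces a contraction of $Y$ of one of four types, and each type has to be examined. The curve $\ell$ is found by degenerating an extremal curve into the fibre over the origin and applying a theorem of Andreatta--Wi\'sniewski~\cite{AW98}. The contraction of a surface to a point is excluded using the structure theory of normal and nonnormal Gorenstein del Pezzo surfaces \cite{HW81,Reid94}. The sheaf on $\ell$ is identified using global generation of the tautological bundles and the intersection pairing on $Y$, and the dimension of the support is controlled by the intersection theorem of commutative algebra \cite[Corollary~5.5]{BM02}.

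None of these steps is needed here, because the curve $\ell$ can be written down directly. Put $S:=\cO_0\otimes\rho$, let $V_y$ be the coordinate ring of the $G$-cluster $y\in Y$, and consider the sets
\begin{equation}
\label{eqn:loci}
B_0:=\big\{y\in Y\mid \Hom(S,V_y)\neq 0\big\}
\quad\text{and}\quad
B_2:=\big\{y\in Y\mid \Ext^1(V_y,S)\neq 0\big\},
\end{equation}
where $\Hom$ and $\Ext$ are equivariant. If one of these sets is empty, then $E$ is represented locally by a square matrix with nonzero determinant, which leads to case $(+)$ or $(-)$. Otherwise, we choose distinct points $y\in B_2$ and $z\in B_0$, and a nonsplit extension $0\to S\to N\to V_y\to 0$. The inclusion of $S$ in $V_z$ extends to a map $N\to V_z$ whose kernel is a second copy of $S$ in $N$. The two copies span a pencil of submodules, and the quotients of $N$ by these submodules are the points of $\ell$. The isomorphism $E\cong\cO_\ell(-1)$ then comes down to $H^1(\PP^1,\cO(-2))\cong\CC$.

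\medskip

Several ideas in the proof come from earlier work. The method of studying a complex through its maps to skyscraper sheaves is that of \cite[Section~8]{BKR01} and \cite[Section~5]{BM02}, and our treatment of the two surface cases is a local version of \cite[Propositions~3.3 and~6.4]{CLY26}. The idea of combining the vanishing of $\Ext^1(V_y,V_z)$ with the surjectivity of maps between cyclic modules is taken from \cite[Section~4 and Lemma~6.3]{CLY26}, which builds on Ishii--Ueda~\cite[Section~11]{IU16}. Identifying $E$ by computing $\Phi(\cO_\ell(-1))$ is the strategy of \cite[Proposition~5.2]{CLY26}. The link between walls and socles appears for dimer models in \cite[Proposition~1.3]{BCQ15}. In dimension two, pencils of clusters and their socles are familiar from Ito--Nakamura~\cite{ItoNakamura99} and Crawley-Boevey~\cite{CB00}, and varying a simple submodule in this way is the principle behind Nakajima's Hecke correspondences~\cite{Nakajima98}. Our contribution is to show that in dimension three such a pencil exists as soon as $B_0$ and $B_2$ are both nonempty, and that it replaces the whole analysis of the walls.

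\smallskip

\noindent\textbf{Notation.}
The base field is $\CC$, points are closed points, and modules are finitely generated left modules. Derived categories are bounded, and sheaves are coherent. A \emph{surface} is a closed subset of pure dimension two, possibly reducible. The trivial representation is $\rho_0$, and we fix an irreducible representation $\rho\neq\rho_0$ throughout.

\section{Background on $G$-clusters}
This section states the results that we quote: Serre duality, the theorem of Bridgeland--King--Reid, and the description of $C$. It also contains two elementary lemmas.

\subsection{Modules generated by an invariant}
Let $P:=\CC[x_1,x_2,x_3]$, and let $\fm\subset P$ be the ideal of the origin. We identify $G$-equivariant sheaves on $\CC^3$ with modules over $A:=P\rtimes G$. Thus $S=\cO_0\otimes\rho$ is the simple $A$-module obtained by letting $\fm$ act as zero on $\rho$. The canonical bundle of $\CC^3$ is equivariantly trivial because $G\subset\SL(3,\CC)$, so Serre duality (see \cite[Section~4]{BKR01}) reads
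\begin{equation}
\label{eqn:serre}
\Ext^i_A(M,M')\cong\Ext^{3-i}_A(M',M)^*
\end{equation}
for all finite-dimensional modules $M,M'$ and all $i\in\ZZ$.

Call a finite-dimensional $A$-module $M$ \emph{$0$-generated} if $M^G$ has dimension one and generates $M$. Such a module is a quotient of $P$ by a $G$-invariant ideal.

\begin{lemma}
\label{lem:generated}
Let $M$ be a $0$-generated module.
\begin{enumerate}
\item[(i)] We have $\Hom_A(M,S)=0$.
\item[(ii)] Every nonzero map from $M$ to a $0$-generated module is surjective.
\item[(iii)] If $S$ embeds in $M$, then some power of $\fm$ annihilates $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map out of $M$ is determined by its restriction to the line $M^G$, and it sends invariants to invariants. This gives (i) and (ii), and it shows that $\End_A(M)=\CC$. Each $a\in P^G$ therefore acts on $M$ as a scalar, and this scalar is $a(0)$ if $S$ embeds in $M$. The invariant polynomials that vanish at the origin have no other common zero, so (iii) follows.
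\end{proof}

\subsection{The derived equivalence}
A \emph{$G$-cluster} is a $G$-invariant closed subscheme of $\CC^3$ whose coordinate ring is the regular representation $\CC[G]$, and $Y$ is the fine moduli space of $G$-clusters. The coordinate rings $V_y$ are $0$-generated. They are the fibres of the tautological vector bundle $\cR$, which is an $A$-linear quotient of $P\otimes\cO_Y$. Let $\tau\colon Y\to\CC^3/G$ be the morphism that takes a cluster to its support.

\begin{theorem}[{Bridgeland--King--Reid \cite[Theorems~1.1 and~1.2]{BKR01}}]
\label{thm:BKR}
The scheme $Y$ is a nonsingular irreducible threefold, $\tau$ is a projective crepant resolution, and the functor
\[
\Phi(-)=\RG(Y,\cR\otimes -)\colon D(Y)\longrightarrow D(A)=D^G(\CC^3)
\]
is an equivalence.
\end{theorem}

Since $\Phi(\cO_y)=V_y$, it follows that
\begin{equation}
\label{eqn:orthogonal}
\Ext^1_A(V_y,V_z)\cong\Ext^1_Y(\cO_y,\cO_z)=0\quad\text{for }y\neq z.
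\end{equation}

\subsection{The GIT chamber}
\label{sec:chamber}
For $\theta\in\Theta$, an $A$-module with underlying representation $\CC[G]$ is \emph{$\theta$-stable} if $\theta(W)>0$ for each of its nonzero proper submodules $W$. When $\theta_\sigma>0$ for all irreducible $\sigma\neq\rho_0$, the stable modules are exactly the $V_y$ \cite[Section~3]{ItoNakajima00}. The chamber containing these parameters is
\begin{equation}
\label{eqn:chamber}
C=\big\{\theta\in\Theta\mid V_y\text{ is $\theta$-stable for every }y\in Y\big\};
\end{equation}
see Craw--Ishii~\cite[proof of Lemma~3.1, and Definition~3.2]{CI04}. Stability enters our argument only through the next lemma.

\begin{lemma}
\label{lem:chamber}
The hyperplane $(\theta_\rho=0)$ is disjoint from $C$ if and only if $B_0\neq\emptyset$.
\end{lemma}

\begin{proof}
If $z\in B_0$, then $S$ is a nonzero proper submodule of $V_z$, so $\theta_\rho>0$ for all $\theta\in C$.

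Conversely, suppose that the hyperplane is disjoint from $C$. Define $\eta\in\Theta$ by $\eta_\rho=0$ and $\eta_\sigma=1$ for all irreducible $\sigma\neq\rho_0,\rho$. Then $\eta\notin C$, so some $V_y$ has a nonzero proper submodule $W$ with $\eta(W)\leq 0$. We have $W^G=0$ because $V_y$ is $0$-generated. The inequality therefore forces $W$ to be a sum of copies of $\rho$ as a representation.

Filter $V_y$ by the images of the spaces of polynomials of degree at most $d$, for $d\geq 0$, and give $W$ the induced filtration. Passing to associated graded modules does not change the underlying representations. Hence $\gr V_y$, which is a quotient of $\gr P=P$, equals $V_z$ for some $z\in Y$. The highest nonzero graded piece of the submodule $\gr W\subset V_z$ is annihilated by $\fm$, so it is a sum of copies of $S$. Thus $z\in B_0$.
\end{proof}

\section{The surface cases of the trichotomy}
We now describe $E=\Psi(S)$ near a point $y\in Y$. Theorem~\ref{thm:BKR} and \eqref{eqn:serre} give
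\begin{equation}
\label{eqn:betti}
\Hom_{D(Y)}(E,\cO_y[i])\cong\Ext^i_A(S,V_y)\cong\Ext^{3-i}_A(V_y,S)^*.
\end{equation}
Write $b_i(y)$ for the dimension of this space. It vanishes for $i<0$ and for $i>3$, and also for $i=3$ by Lemma~\ref{lem:generated}(i). For $i=0,2$, the set $B_i$ from \eqref{eqn:loci} is the locus where $b_i\neq 0$.

The local ring $\cO_{Y,y}$ is regular, so the stalk of $E$ at $y$ is represented by a bounded complex of free modules of finite rank. After cancelling unit entries, we may assume that the differentials vanish modulo the maximal ideal. The term in degree $-i$ then has rank $b_i(y)$, so the complex is
\begin{equation}
\label{eqn:local}
\cO_{Y,y}^{\oplus b_2(y)}\longrightarrow\cO_{Y,y}^{\oplus b_1(y)}\longrightarrow\cO_{Y,y}^{\oplus b_0(y)}
\end{equation}
in degrees $-2,-1,0$. In particular, $y\in\supp E$ if and only if some $b_i(y)$ is nonzero.

\begin{lemma}
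\label{lem:support}
We have $b_1=b_0+b_2$ and $\supp E=B_0\cup B_2$. This support is proper and connected, and it contains more than one point.
\end{lemma}

\begin{proof}
If $\tau(y)\neq 0$, then $V_y$ and $S$ have disjoint supports in $\CC^3$, so all $b_i(y)$ vanish. Hence $\supp E$ is a closed subset of the projective fibre $\tau^{-1}(0)\subsetneq Y$. The complex \eqref{eqn:local} therefore becomes exact over the function field of $Y$. This gives $b_1=b_0+b_2$, and so $\supp E=B_0\cup B_2$. Since $\End(E)\cong\End_A(S)=\CC$, the object $E$ is nonzero and indecomposable, so its support is nonempty and connected.

Suppose that $\supp E=\{y\}$, and let $k\leq 0$ be the least integer with $H^k(E)\neq 0$. This sheaf has finite length, so it contains $\cO_y$. Then
\[
\Ext^k_A(V_y,S)\cong\Hom_{D(Y)}(\cO_y,E[k])\cong\Hom_Y\big(\cO_y,H^k(E)\big)\neq 0.
\]
This says that $b_{3-k}(y)\neq 0$, which is impossible because $3-k\geq 3$.
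\end{proof}

\begin{proposition}
\label{prop:surface}
If $B_2=\emptyset$ then $E$ is a sheaf, and if $B_0=\emptyset$ then $E[-1]$ is a sheaf. In either case, $\supp E$ is a connected proper surface.
\end{proposition}

\begin{proof}
Let $y\in\supp E$. One of the outer terms of \eqref{eqn:local} is zero, and what remains is a square matrix over the domain $\cO_{Y,y}$ that is invertible over the fraction field. Such a matrix is injective, and the support of its cokernel is the zero locus of its nonzero determinant. The cokernel lies in degree $0$ if $B_2=\emptyset$, and in degree $-1$ if $B_0=\emptyset$. Thus $E$ is concentrated in the stated degree, and its support has pure codimension one. The remaining assertions are part of Lemma~\ref{lem:support}.
\end{proof}

\section{Constructing the rational curve}
We are left with the case in which neither $B_0$ nor $B_2$ is empty. The first step is to find a module, slightly larger than a $G$-cluster, that contains $S$ twice.

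\begin{lemma}
\label{lem:N}
If $B_0$ and $B_2$ are nonempty, then there is a $0$-generated module $N$, with underlying representation $\CC[G]\oplus\rho$, that contains $S\oplus S$ as a submodule.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:support} the set $B_0\cup B_2$ has more than one point, so we can choose $y\in B_2$ and $z\in B_0$ with $y\neq z$. Since $y\in B_2$, there is a nonsplit extension
\[
0\longrightarrow S\longrightarrow N\longrightarrow V_y\longrightarrow 0.
\]
The space $N^G\cong V_y^G$ is a line, and the submodule $N'$ that it generates maps onto $V_y$. If $N'\cap S$ were zero, then the sequence would split. Hence $N'$ contains the simple module $S$, so $N'=N$ and $N$ is $0$-generated.

By \eqref{eqn:orthogonal}, the last term vanishes in the exact sequence
\[
\Hom_A(N,V_z)\longrightarrow\Hom_A(S,V_z)\longrightarrow\Ext^1_A(V_y,V_z).
\]
Since $z\in B_0$, we obtain a map $N\to V_z$ whose kernel $K$ satisfies $K\cap S=0$. This map is surjective by Lemma~\ref{lem:generated}(ii), so $K\cong\rho$ as a representation. By Lemma~\ref{lem:generated}(iii), a power of $\fm$ annihilates $N$. Thus $\fm K$ is a proper subrepresentation of $K$, and so it is zero. Therefore $K\cong S$, and $S\oplus K\subset N$ is the required submodule.
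\end{proof}

\begin{proposition}
\label{prop:curve}
If $B_0$ and $B_2$ are nonempty, then there is a closed immersion $f\colon\PP^1\to Y$ such that $E\cong f_*\cO_{\PP^1}(-1)$.
\end{proposition}

\begin{proof}
Take $S\otimes\CC^2\subset N$ as in Lemma~\ref{lem:N}. The tautological subbundle $\cO_{\PP^1}(-1)\subset\CC^2\otimes\cO_{\PP^1}$ gives an $A$-linear exact sequence of vector bundles
\begin{equation}
\label{eqn:pencil}
0\longrightarrow S\otimes\cO_{\PP^1}(-1)\longrightarrow N\otimes\cO_{\PP^1}\longrightarrow\cV\longrightarrow 0.
\end{equation}
Every fibre of $\cV$ is the regular representation, and $\cV$ is a quotient of $P\otimes\cO_{\PP^1}$ because $N$ is a quotient of $P$. Thus $\cV$ is a flat family of $G$-clusters, and it defines a morphism $f\colon\PP^1\to Y$ with $f^*\cR\cong\cV$.

A morphism from a scheme $T$ to $\PP^1$ is a line subbundle $L\subset\CC^2\otimes\cO_T$. The induced family of clusters $\cV_T$ determines $L$, since the kernel of $N\otimes\cO_T\to\cV_T$ is $S\otimes L$. So $f$ is a proper monomorphism, that is, a closed immersion \cite[18.12.6]{EGA}.

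Finally, twist \eqref{eqn:pencil} by $\cO_{\PP^1}(-1)$. The middle term then has no cohomology, so the projection formula gives isomorphisms
\[
\Phi\big(f_*\cO_{\PP^1}(-1)\big)\cong\RG\big(\PP^1,\cV(-1)\big)\cong S\otimes\RG\big(\PP^1,\cO_{\PP^1}(-2)\big)[1]\cong S
\]
in $D(A)$. Now apply $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $B_0=\emptyset$, then Lemma~\ref{lem:chamber} and Proposition~\ref{prop:surface} give case $(-)$. If $B_0\neq\emptyset$, then $C$ is disjoint from $(\theta_\rho=0)$ by Lemma~\ref{lem:chamber}, and there are two possibilities. When $B_2=\emptyset$, Proposition~\ref{prop:surface} gives case $(+)$. When $B_2\neq\emptyset$, Proposition~\ref{prop:curve} gives case $(0)$ with $\ell=f(\PP^1)$, and this curve is unique because it is the support of $E$. No two cases can hold at once, since they differ in the cohomological degree of $E$ or in the dimension of its support.
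\end{proof}

\begin{remark}
The pencil also recovers the finer description of case $(0)$ in \cite[Theorem~1.4 and Lemma~5.1]{CLY26}. Write $\cR=\bigoplus_\sigma\cR_\sigma\otimes\sigma$, and choose a $G$-invariant complement $U$ to $S\otimes\CC^2$ in $N$. Then \eqref{eqn:pencil} gives a $G$-equivariant isomorphism
\[
\cR\vert_\ell\cong\big(\rho\otimes\cO_\ell(1)\big)\oplus\big(U\otimes\cO_\ell\big).
\]
Hence $\cR_\sigma\vert_\ell$ is trivial for $\sigma\neq\rho$, while $\cR_\rho\vert_\ell\cong\cO_\ell(1)\oplus\cO_\ell^{\oplus(\dim\rho-1)}$. It follows that $E\cong\det(\cR_\rho)^{-1}\vert_\ell$. Moreover, $\ell=B_0$ by \eqref{eqn:betti}. For $\eta$ as in the proof of Lemma~\ref{lem:chamber}, a cluster supported at the origin fails to be $\eta$-stable exactly when it contains $S$. Thus $\ell$ is the unstable locus over the origin, denoted $Z_\rho$ in \cite{CLY26}.
\end{remark}

\end{document}
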